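# THE BRST PATH INTEGRAL AS AN EXACT PROJECTED KERNEL: REDUCIBLE GAUGE THEORIES WITHOUT ABELIANIZATION

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The BRST path integral is evaluated exactly for gauge systems of any finite order of reducibility whose constraints generate a unitary representation of a Lie group or groupoid. It is an average over finite gauge transformations, weighted by a signed count of trajectories. The weight can vanish, and in the standard gauge it can spoil the constraint equations. For every such system, a smooth gauge fermion is constructed for which the path integral is the projected kernel, with coefficient exactly one. The orbits may have any topology and the reducibility matrices may drop rank.

&nbsp;

A physical state in the sense of Dirac is a solution of

$$G_a\,\psi=0,\qquad a=1,\dots ,m_0 . \tag{1}$$

The constraints are reducible when they obey relations $Z^a_{a_1}G_a=0$, which may be dependent in their turn. The redundancy cannot always be removed. The three components of the angular momentum of a particle cannot be traded globally for two independent constraints, because the sphere is not parallelizable.

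Path integral solutions of (1) go back to Hartle and Hawking [1], and the irreducible case is treated in [2,3]. Ferraro, Henneaux and Puchin [4] found the boundary conditions for the reducible case. They identified the BRST path integral with the projected kernel, up to a numerical factor which they left undetermined. Their proof passes to abelian constraints, which in general is possible only locally. The scalar products of Batalin and Marnelius [5] are local as well.

Global effects are known to matter. For one constraint, the gauge fermion selects an oriented covering of modular space [6]. Conventional gauge fermions fail when there are Gribov copies [7], although unconventional ones can succeed in examples [8]. Reducible models were studied one by one, with the dual boundary conditions, in [9]. The work closest to ours is that of Shvedov [10]. For an irreducible Lie algebra he obtained group averaging, provided the range of the multipliers is restricted by hand, and for structure functions he left the global problem open. Related derivations of group averaging are given in [11,12].

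In this letter we prove a global and exact form of the theorem of [4]. We keep its boundary conditions and integrate the multipliers over their whole range. The systems covered include the globally abelianizable ones, to which the proof of [4] applies,¹ as well as non-abelianizable and singular ones.

We first describe these systems. Wave functions are defined on a manifold $Q$ with volume element $dq$. They take values in a Hilbert space $\mathfrak h$ that carries any further degrees of freedom. The ghosts $\eta^s$, $0\le s\le L$, are coordinates on $E_s=\mathbb R^{m_s}$ with ghost number and parity $s+1$. The components of $\eta^0$ are written $\eta^a$. We assume that the minimal BRST charge has the form²

$$i\Omega^{min}=\mathsf d^{min}+\eta^a\big(B_a+\tfrac12\kappa_a\big),\qquad \eta^a\kappa_a=\operatorname{div}\mathsf d^{min}, \tag{2}$$

$$\mathsf d^{min}=\eta^aX_a+\sum_{s}\big(Z(q)\,\eta^{s+1}+F^s(q,\eta)\big)\cdot\frac{\partial}{\partial\eta^s}. \tag{3}$$

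The $X_a$ are vector fields on $Q$, and the $B_a(q)$ are antihermitian operators on $\mathfrak h$. The $F^s$ are at least quadratic in the ghosts, and $F^0$ has components $-\frac12C^c_{ab}(q)\eta^a\eta^b$. Nilpotency means that $(\mathsf d^{min})^2=0$ and that $\nabla_a=X_a+B_a$ obeys

$$[\nabla_a,\nabla_b]=C^c_{ab}\nabla_c,\qquad Z^a_{a_1}\nabla_a=0 . \tag{4}$$

The constraints, read off as in [4], are $G_a=-i(\nabla_a+\frac12\kappa_a)$.

Put $\mathfrak a=E_0/\operatorname{im}Z$. We assume that

$$0\to E_L\xrightarrow{Z}\cdots\xrightarrow{Z}E_0\to\mathfrak a\to0 \tag{5}$$

is exact on an open union of orbits $Q_0$ whose complement has measure zero. No rank condition is imposed on the complement.

Over $Q_0$, $\mathsf d^{min}$ preserves the algebra generated by functions of $q$ and by the forms $\alpha_a(q)\eta^a$ with $\alpha Z=0$. This follows from the term linear in $\eta^1$ of $(\mathsf d^{min})^2(\alpha_a\eta^a)=0$. Thus $\mathfrak a$ is a Lie algebroid.

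We finally assume that finite gauge transformations exist. Precisely, $\mathfrak a$ is the algebroid of a Hausdorff Lie groupoid $\mathcal G$, whose manifold $\mathcal G_q$ of arrows $g:q\to gq$ is connected for each $q$. Moreover, there is a unitary representation $U$ of $\mathcal G$ on $\mathfrak h$ with

$$X^R_a\big[U(g)^{-1}\psi(gq)\big]=U(g)^{-1}(\nabla_a\psi)(gq). \tag{6}$$

Here $X^R_a$ is the right-invariant vector field defined by the $a$-th basis vector of $E_0$. There are two main examples.

(a) $Q$ is a point, and $U$ is any unitary representation of any connected Lie group. The abelian representation of [4] is the case $\mathcal G=\mathbb R^r$.

(b) The constraints are linear in the momenta, in which case the form (2) is derived in [13], and the orbits in $Q_0$ are the fibres of a submersion. Then $\mathcal G$ is the set of pairs of points on the same orbit, and $U=1$.

To describe the projected kernel we need a measure on $\mathcal G_q$. It comes from a standard property of torsion [14]. Let $0\to C_J\to\dots\to C_0\to0$ be exact, with volume forms on the $C_j$ for $j\ge1$. Let $I_j\subset C_j$ be the image of $C_{j+1}$. Starting from $I_J=0$, give $I_{j-1}=C_j/I_j$ the quotient volume form. This ends with a volume form on $I_0=C_0$.

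Let $T$ be a chain map, not necessarily invertible, between two such sequences of equal dimensions. Put $\beta_j=\det T|_{I_j}$. Then $\det T_0=\beta_0$ and $\det T_j=\beta_j\beta_{j-1}$, so that

$$\prod_{j\ odd}\det T_j=\prod_{j\ even}\det T_j . \tag{7}$$

Applied to (5), the construction gives a volume form $\varpi$ on $\mathfrak a$. Since $T_g\mathcal G_q=\mathfrak a_{gq}$, we obtain an orientation and a right-invariant measure $dg$ on $\mathcal G_q$. Let $\Delta\,dq\,dg$ be the image of $dq\,dg$ under $g\mapsto g^{-1}$. Then $\Delta=1$ on the identity arrows, and

$$X^R_a\log\Delta=\kappa_a(gq). \tag{8}$$

This is the relation between modular function and modular class [15], and it is checked as follows. Write $\ell_a\varpi$ for the Lie derivative of $\varpi$ along the $a$-th basis vector. The divergence of $X^R_a$ is $\ell_a$ for the measure $dq\,dg$. It is $\operatorname{div}X_a$ for the inverted measure, since $X^R_a$ generates left translations. The left side of (8) is therefore $\operatorname{div}X_a-\ell_a$.

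On the other hand, $\kappa_a$ is the divergence of $[\mathsf d^{min},\partial/\partial\eta^a]$. This equals $\operatorname{div}X_a-\sum_s(-1)^s\operatorname{tr}v_s$, where $v_s$ is the linear part of that vector field on $E_s$. Its flow acts on (5) by chain maps, and on $\mathfrak a$ by Lie transport. Differentiating (7) gives $\sum_s(-1)^s\operatorname{tr}v_s=\ell_a$, which proves (8). Since the $\mathcal G_q$ are connected, (8) also implies $\Delta(gh)=\Delta(g)\Delta(h)$.

By (6) and (8), the lift

$$\tilde\psi(g)=\Delta(g)^{1/2}\,U(g)^{-1}\psi(gq) \tag{9}$$

turns $iG_a$ into $X^R_a$. So $\psi$ solves (1) on $Q_0$ exactly when $\tilde\psi$ is constant on each $\mathcal G_q$. Consider the average of refined algebraic quantization [16],

$$(P\psi)(q)=\int_{\mathcal G_q}dg\ \tilde\psi(g). \tag{10}$$

It solves (1) by right invariance. It is hermitian because $\Delta^{1/2}dq\,dg$ is invariant under inversion.

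This average is the projected kernel of the identity in the sense of [3,4]. There the physical scalar product is $(\chi|\chi')=\langle\chi|\mu|\chi'\rangle$, where the gauge condition $\mu(q)\ge0$ obeys the Faddeev–Popov identity $\int dg\,U(g)^{-1}\mu(gq)U(g)=1$. For a solution $\chi$ of (1), this identity gives $P\mu\chi=\chi$, whence $(\chi|P\psi)=\langle\chi|\psi\rangle$. In an orthonormal basis of physical states, therefore, $P=\sum_\alpha|\psi_\alpha\rangle\langle\psi_\alpha|$. The projected kernel of a gauge invariant operator $A_0$ is then

$$A_0^P\equiv\sum_{\alpha,\beta}|\psi_\alpha\rangle(\psi_\alpha|A_0|\psi_\beta)\langle\psi_\beta|=A_0P . \tag{11}$$

For compact groups, and in case (b), $\mu$ exists and these integrals converge when $\psi$ has compact support in $Q_0$. In other cases the convergence of (10) is a property of the system, which we presuppose when we speak of its projected kernel.

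We turn to the BRST side. The non minimal sector [17,4] has coordinates $\lambda^s_k$ and $\rho^s_k$ on copies of $E_s$, for $0\le k\le s\le L$. Their ghost numbers are $s-k$ and $s-k+1$, and their momenta are $b^k_s$ and $\bar C^k_s$. The full charge is

$$D\equiv i\Omega=\mathsf d+\eta^a\big(B_a+\tfrac12\kappa_a\big),\qquad \mathsf d=\mathsf d^{min}+\sum_{k,s}\rho^s_k\cdot\frac{\partial}{\partial\lambda^s_k}. \tag{12}$$

Let $x$ denote the $\lambda$'s and $\rho$'s with $k$ even. Let $y$ denote those with $k$ odd, together with all the $\eta$'s. The boundary conditions of [4] are

$$\eta^s=0,\qquad \lambda^s_k=\rho^s_k=0\quad(k\ \text{odd}),\qquad b^k_s=\bar C^k_s=0\quad(k\ \text{even}). \tag{13}$$

They select the states $|\psi,gh\rangle$ with wave function $\psi(q)\delta(y)$. The bra $\langle q,gh|$ evaluates at $q$, sets $y=0$ and integrates over $x$.

We write $x_j,y_j$ for the variables of ghost number $j$. For $j\ge1$, each of these two lists has $\sum_{s\ge j-1}m_s$ entries. The measure is normalized by $\int\prod_{j\ge1}dx_j\prod_{j\ge1}\delta(x_j)=1$, and the integral over $x_0$ is done last.

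By a gauge fermion we mean any real vector field $K_u$ of ghost number $-1$ in the variables $(q,x,y)$, depending on a parameter $u\in[0,1]$. It is thus linear in the momenta, with arbitrary smooth coefficients. The BRST kernel is

$$(W_K\psi)(q)=\langle q,gh|\,\mathcal E_1\,|\psi,gh\rangle,\qquad \frac{d\mathcal E_u}{du}=\mathcal E_u\,[D,K_u],\qquad \mathcal E_0=1 . \tag{14}$$

As in [4], a path integral means the corresponding operator matrix element. So (14) is the path integral with zero Hamiltonian, and $u$ runs backwards from the final time.

The vector field $V_u=[\mathsf d,K_u]$ moves the variables of ghost number zero according to

$$\dot q=N^aX_a,\qquad \dot\lambda=K_u\rho,\qquad N^a\equiv K_u\eta^a . \tag{15}$$

We require the solutions to exist for $0\le u\le1$. The other variables obey a triangular system of linear equations, so the whole flow exists. A solution starting at $q\in Q_0$ lifts to $\mathcal G_q$ through $\dot g=N^aX^R_a$, $g(0)=1$ [18].

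Start the flow at $q$, with $y=0$ and $x$ arbitrary. Call $g(x_0)$ and $y'_j$ the values reached at $u=1$. No coordinate has negative ghost number. Hence $y_0'$ depends only on $q$ and $x_0$, and

$$y'_j=T_j(x_0)\,x_j+(\text{polynomial in }x_1,\dots,x_{j-1}),\qquad j\ge1, \tag{16}$$

with square matrices $T_j$. The trajectories that meet the boundary conditions, and their signs, are

$$S_q=\{x_0:\ y'_0=0\},\qquad \sigma(x_0)=\operatorname{sgn}\prod_{j\ odd}\det T_j(x_0). \tag{17}$$

We call $K$ *nondegenerate* if, on every $S_q$, the matrix $\partial y_0'/\partial x_0$ is onto and $T_2,T_4,\dots$ are invertible. This is the condition for the bosonic delta functions in (14) to be defined, and it is empty for irreducible theories. We call $K$ *proper* if, in addition, the map $g:\bigcup_qS_q\to\mathcal G$ is proper, so that no trajectories escape to infinity while their end points stay in a compact set.

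The standard derivative gauge is

$$K^{st}=\lambda^0_0\cdot\frac{\partial}{\partial\eta^0}+K^{(1)},\qquad K^{(1)}=\sum_{s\ge1}\lambda^s_0\cdot\frac{\partial}{\partial\eta^s}+\sum_{k\ odd}\sum_s(M\lambda)^s_k\cdot\frac{\partial}{\partial\rho^s_k}, \tag{18}$$

where $(M\lambda)^s_k=Z^T\lambda^{s-1}_{k-1}+Z\lambda^{s+1}_{k+1}$.

Our results are the following.

**Theorem 1.** Let $K$ be nondegenerate and $q\in Q_0$. Then

$$(W_K\psi)(q)=\int_{\mathcal G_q}dg\ n_K(g)\,\tilde\psi(g),\qquad n_K(g)=\sum_{x_0\in S_q,\ g(x_0)=g}\sigma(x_0). \tag{19}$$

More precisely, $(W_K\psi)(q)=\int_{S_q}\tilde\psi(g(x_0))\,dw$ for a smooth signed measure $w$. For every $w$-integrable $f$,

$$\int_{S_q}f\,dw=\int_{\mathcal G_q}dg\sum_{x_0\in S_q,\ g(x_0)=g}\sigma(x_0)f(x_0). \tag{20}$$

**Theorem 2.** (i) If $K$ is proper, then $n_K$ equals an integer $n$ almost everywhere on $\mathcal G_q$, and $n$ is locally constant in $q$. Thus $W_K=nP$.

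(ii) This integer vanishes if $H^p(\mathcal G_q,\mathbb R)\ne0$ for some $p>0$. In particular it vanishes whenever $\mathcal G_q$ is compact and is not a point.

(iii) Take the constraints $\mathbf q\times\mathbf p=0$ on $\mathbb R^3$, with $Z=\mathbf q$. Then $K^{st}$ is nondegenerate, but $W_{K^{st}}$, defined by removing a smooth radial cutoff on the multipliers, does not solve the constraint equations.

The factor left undetermined in [4] may therefore be zero, and proportionality may fail altogether. Statement (ii) is a Hamiltonian and reducible counterpart of Neuberger's zero [19]. Our main result is that both defects can always be avoided. In it, an extension of $A_0$ is a BRST invariant operator $A$ of the minimal sector with $\langle q,gh|A=A_0\langle q,gh|$. This is what the $\eta$–$\mathcal P$ ordering of [4] expresses.

**Theorem 3.** Every system described above has a nondegenerate gauge fermion $K$, smooth over all of $Q$, with the following property. For each $q\in Q_0$, the map $g$ is a diffeomorphism of $S_q$ onto an open subset of full measure in $\mathcal G_q$, and $\sigma=+1$. Consequently $W_K=P$, and for any extension $A$ of a gauge invariant operator $A_0$,

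$$\langle q',gh|\,A\,\mathcal E_1\,|q,gh\rangle=A_0^P(q',q). \tag{21}$$

For the evolution operator this gives:

**Theorem 4.** Let $H$ be a BRST invariant Hamiltonian such that $e^{-iH\tau}$ extends $e^{-iH_0\tau}$. With $K$ as in Theorem 3, put

$$K'(t)=\tau^{-1}e^{-iHt}\,K_{1-t/\tau}\,e^{iHt},\qquad 0\le t\le\tau .$$

The path integral with Hamiltonian $H-[\Omega,K'(t)]$ and boundary conditions (13) at both ends equals the projected kernel of $e^{-iH_0\tau}$. In particular, it solves (1) on $Q_0$.

**Proof of Theorem 1:** We solve the evolution equation, integrate over the ghosts, and combine the resulting determinants.

(i) Apply the lift (9) to functions $\Psi(q,x,y)$. It turns $D$ into the vector field $\tilde{\mathsf d}$ obtained from $\mathsf d$ by replacing $X_a$ with $X_a^R$ and evaluating the coefficients at $gq$. The $X^R_a$ obey the relations (4) and project onto the $X_a$, so $\tilde{\mathsf d}^2=0$.

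By ghost number, $K_u$ contains no derivative with respect to $q$, and it lifts unchanged. So $[D,K_u]$ becomes the vector field $[\tilde{\mathsf d},K_u]$. Its flow $\Phi_u$ commutes with $\tilde{\mathsf d}$. The evolution equation in (14) is solved by $\mathcal E_u\Psi=(\Phi_u^*\tilde\Psi)|_{g=1}$. Therefore

$$(W_K\psi)(q)=\int dx_0\ \tilde\psi(g(x_0))\,\delta(y'_0)\int\prod_{j\ge1}dx_j\ \prod_{j\ge1}\delta(y'_j). \tag{22}$$

(ii) Integrate over the $x_j$ in decreasing order of $j$. By (16), at each step $x_j$ occurs only in $\delta(y'_j)$, and the polynomial term merely shifts its argument. The step gives $\det T_j$ for odd $j$ and $|\det T_j|^{-1}$ for even $j$. Hence

$$dw=\frac{\prod_{j\ odd}\det T_j}{\prod_{j\ even,\ j\ge2}|\det T_j|}\ \delta(y'_0)\,dx_0 . \tag{23}$$

(iii) The vector field $\tilde{\mathsf d}$ is tangent to the initial surface $g=1$, $y=0$. So the map $x\mapsto(g,y')$ intertwines $\rho\cdot\partial/\partial\lambda$ with $\tilde{\mathsf d}$. Fix $x_0$ and keep, in this statement, the terms linear in the variables of positive ghost number. They say that the $T_j$, together with $T_0=\partial(g,y'_0)/\partial x_0$, form a chain map.

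The source complex has the $x_j$ in degree $j$. It is a sum of identity maps from $\rho$'s to $\lambda$'s. The target complex has the $y_j$ in degree $j\ge1$, and $\mathfrak a_{gq}\oplus\{y_0\}$ in degree zero. It is the sum of similar identity maps and of the sequence (5) at $gq$.

Both complexes are exact. The induced volume forms in degree zero are $dx_0$ and $\varpi\wedge dy_0$, up to signs that depend only on the ordering of the variables. With $\det T_0$ computed in these volumes, (7) turns (23) into

$$dw=\pm\,\operatorname{sgn}\Big(\prod_{j\ even,\ j\ge2}\det T_j\Big)\ \det T_0\ \delta(y_0')\,dx_0 . \tag{24}$$

By nondegeneracy, $S_q$ is a manifold and the prefactor of $\det T_0$ is locally constant on it. Absorb this prefactor in the orientation of $S_q$. Then (24) reads

$$dw=g^*\varpi . \tag{25}$$

By (23), the sign of $dw$ is $\sigma$. The change of variables formula for the map $g$ gives (20), and hence (19). ∎

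**Proof of Theorem 2:** (i) By (25), $n_K$ at a regular value is the degree of the proper map $g:S_q\to\mathcal G_q$ between oriented manifolds. The degree does not depend on the regular value, since $\mathcal G_q$ is connected. For a smooth compactly supported $f$ on $\mathcal G$ we thus have

$$\int_{S_q}f\circ g\ dw=n\int_{\mathcal G_q}f\,dg .$$

Both integrals are continuous in $q$, the first by properness and nondegeneracy. So $n$ is locally constant.

(ii) Let $\alpha$ be a closed $p$-form on $\mathcal G_q$ that is not exact. Poincaré duality gives a closed form $\beta$ of compact support with $\int\alpha\wedge\beta=1$. The map $g$ is defined on the whole vector space of the $x_0$, so $g^*\alpha=d\gamma$ for some $\gamma$. By properness, $g^*\beta$ has compact support on $S_q$. Hence

$$n=\int_{S_q}g^*(\alpha\wedge\beta)=\int_{S_q}d(\gamma\wedge g^*\beta)=0 .$$

(iii) Here $L=1$, $Q_0=\mathbb R^3\setminus\{0\}$ and

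$$\mathsf d\mathbf q=\eta^0\times\mathbf q,\qquad \mathsf d\eta^0=\tfrac12\eta^0\times\eta^0+\mathbf q\,\eta^1,\qquad \mathsf d\eta^1=0 .$$

Thus $\kappa_a=0$ and $\Delta=1$. The fibre $\mathcal G_q$ is the sphere through $\mathbf q$, and (5) gives $dg=|\mathbf q|\,d\omega$, where $d\omega$ is the solid angle.

Write $\boldsymbol\lambda=\lambda^0_0$. The flow of $K^{st}$ keeps $x$ fixed and has

$$\dot{\mathbf q}=\boldsymbol\lambda\times\mathbf q,\qquad \dot y_0=\mathbf q\cdot\boldsymbol\lambda,\qquad \dot\eta^1=\rho^1_0 .$$

So $y'_0=\mathbf q\cdot\boldsymbol\lambda$ and $T_2=1$, and $K^{st}$ is nondegenerate. The set $S_q$ is the plane orthogonal to $\mathbf q$, and $g$ moves $\mathbf q$ through the angle $|\boldsymbol\lambda|$ along a great circle. By (24), $\sigma=\pm\operatorname{sgn}\sin|\boldsymbol\lambda|$, with a fixed overall sign.

Insert a cutoff $f(\epsilon|\boldsymbol\lambda|)$, where $f$ is smooth, has compact support and obeys $f(0)=1$. By (20), a point at angle $\theta\in(0,\pi)$ from $\mathbf q$ receives, up to the overall sign, the weight

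$$\sum_{l\ge0}\Big[f\big(\epsilon(2\pi l+\theta)\big)-f\big(\epsilon(2\pi l+2\pi-\theta)\big)\Big].$$

This is the integral of $-f'$ over a periodic subset of the half line, of period $2\pi\epsilon$ and density $1-\theta/\pi$. It is bounded by $\int|f'|$, and it tends to $1-\theta/\pi$ as $\epsilon\to0$. By dominated convergence,

$$(W_{K^{st}}\psi)(\mathbf q)=\pm|\mathbf q|\int_{|\mathbf q'|=|\mathbf q|}d\omega'\,\Big(1-\frac\theta\pi\Big)\psi(\mathbf q'). \tag{26}$$

On states of angular momentum one, (26) is multiplication by

$$\pm2\pi|\mathbf q|\int_0^\pi\Big(1-\frac\theta\pi\Big)\cos\theta\,\sin\theta\,d\theta=\pm\frac\pi2|\mathbf q|\neq0 .$$

The image of such a state still has angular momentum one, and so violates (1). ∎

**Proof of Theorem 3:** The gauge fermion acts in two consecutive stages. The first fixes the redundancy at constant $q$. The second sweeps out $\mathcal G_q$ along minimizing geodesics. We give each stage a parameter interval of length one; a reparametrization that is flat at the junction joins them smoothly on $[0,1]$. We work over $Q_0$ until step (v), and identify $\mathfrak a$ with $\ker Z^T\subset E_0$.

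(i) *The first stage.* Use $K^{(1)}$ of (18). Its flow leaves $q$ and $x$ fixed and gives $y'_0=Mx_0$.

Consider the equation $M\lambda=0$. The images of $Z$ and $Z^T$ are orthogonal, so the two terms of each $(M\lambda)^s_k$ vanish separately. For even $k\ge2$ this gives $Z\lambda^s_k=Z^T\lambda^s_k=0$, and so $\lambda^s_k=0$ by exactness. Thus $\ker M$ consists of the $\lambda^s_0\in\ker Z^T$. In particular $S_q=\mathfrak a_q$. Since $\dim x_0-\dim y_0=\sum(-1)^sm_s=\dim\mathfrak a_q$, the map $x_0\mapsto y'_0$ is onto.

For $j\ge2$, the terms coming from $F^s$ or from derivatives of $M$ are at least quadratic in variables of positive ghost number. They do not contribute to $T_j$, and

$$T_j(\lambda,\rho)=\big(\rho_0^{j-1}+Z\lambda^j_0,\ M\lambda,\ M\rho\big). \tag{27}$$

Suppose the right side vanishes. The last two entries leave only $\lambda^j_0$ and $\rho^{j-1}_0$, both in $\ker Z^T$. The two terms of the first entry are then orthogonal, so $\rho^{j-1}_0=0$ and $Z\lambda^j_0=0$. Exactness gives $\lambda^j_0=0$. Hence $T_j$ is invertible for all $j\ge2$.

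(ii) *A domain without copies.* Choose a complete metric on $Q_0$, and a metric on $\mathfrak a$ large enough that $|v^aX_a|\le|v|$. The latter defines right-invariant metrics on the $\mathcal G_q$, whose geodesic flows descend to a flow $\varphi_u$ on $\mathfrak a$. This flow preserves $|v|$ and moves the base point with speed at most $|v|$. It is therefore complete, and by lifting paths so is each $\mathcal G_q$. Let $\operatorname{Exp}:\mathfrak a\to\mathcal G$ be the Riemannian exponential at the identity arrows.

Let $O$ be the set of $v$ for which $u\mapsto\operatorname{Exp}(uv)$ minimizes length on an interval $[0,u_1]$ with $u_1>1$. We use two classical facts about cut loci in complete connected manifolds [20]:

- $\operatorname{Exp}$ maps $O\cap\mathfrak a_q$ diffeomorphically onto an open subset of full measure in $\mathcal G_q$.
- A vector $v$ lies in $O$ if and only if $\operatorname{Exp}$ is nonsingular at $v$ and no $v'\neq v$ with $|v'|\le|v|$ has the same image.

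The set $O$ is open in the total space of $\mathfrak a$. Indeed, suppose that $v_i\to v\in O$ with $v_i\notin O$. Near $v$, $\operatorname{Exp}$ is a diffeomorphism onto an open set of $\mathcal G$. So for large $i$ there are $v_i'\ne v_i$ with $|v'_i|\le|v_i|$ and the same image. A subsequence converges to some $v'$, and $\operatorname{Exp}v'=\operatorname{Exp}v$ because $\mathcal G$ is Hausdorff. Then $v'=v$, which contradicts injectivity near $v$.

(iii) *Stretching the domain.* Put $O_u=\varphi_u(O)$ for $0\le u\le1$. A vector lies in $O_u$ when its geodesic minimizes from parameter $-u$ to slightly beyond $1-u$. This property survives multiplication by $c\in[0,1]$, so the fibres of $O_u$ are star-shaped. The set $\hat O=\{(u,v):v\in O_u\}$ is open in $[0,1]\times\mathfrak a$.

Fix a Riemannian metric on $[0,1]\times\mathfrak a$, and a closed tubular neighbourhood of the zero section contained in $\hat O$. Choose a smooth function $h\ge1$ on $\hat O$ that equals $1$ near the zero section. Outside the tubular neighbourhood, let it exceed the inverse distance to the complement of $\hat O$. Consider the map

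$$v\mapsto v\int_0^1h(u,cv)\,dc . \tag{28}$$

It preserves each ray and has radial derivative $h>0$. The integral of $h$ along a ray diverges, whether the ray leaves $O_u$ or not. So (28) is a fibre-preserving diffeomorphism of $O_u$ onto $\mathfrak a$. Its inverse $\nu_u$ is smooth in $u$ and is the identity near the zero section.

(iv) *The second stage.* The maps

$$\vartheta_u=\nu_u^{-1}\circ\varphi_u\circ\nu_0 \tag{29}$$

are diffeomorphisms of $\mathfrak a$, with $\vartheta_0$ the identity. Split $x_0=x_0^\parallel+x_0^\perp$ orthogonally, with $x_0^\parallel\in\mathfrak a_q$. Extend $\vartheta_u$ to all $(q,x_0)$ by transporting $x_0^\perp$ along the base curve with a linear connection. The generator of this flow has the form

$$\dot q=N^aX_a,\qquad \dot x_0=Y(u,q,x_0),\qquad N=\nu_u(x_0^\parallel).$$

Near $x_0=0$ these are the equations of geodesics and of parallel transport. Hence $N=O(|x_0|)$ and $Y=O(|x_0|^2)$. We take

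$$K^{(2)}_u=N^a\frac{\partial}{\partial\eta^a}+Y\cdot\frac{\partial}{\partial(\mathsf dx_0)}, \tag{30}$$

where $\mathsf dx_0$ stands for the $\rho$'s paired with $x_0$. Its equations (15) are those just written, together with $\dot y_0=0$.

On the trajectory starting at $x_0\in S_q=\mathfrak a_q$, (29) gives $N=\varphi_u(\nu_0x_0)$. This is the velocity of a geodesic, so after both stages

$$g(x_0)=\operatorname{Exp}(\nu_0x_0). \tag{31}$$

By (ii) and (iii), this maps $S_q$ diffeomorphically onto an open set of full measure.

The second stage leaves the $\lambda$'s and $\rho$'s with odd $k$ fixed. For $s\ge1$ it gives $\dot\eta^s=N^a\partial F^s/\partial\eta^a$, whose linear part involves only $\eta^s$. It therefore multiplies each $T_j$ with $j\ge2$ by an invertible matrix. The combined gauge fermion is nondegenerate.

(v) *Extension over the singular set.* Let $\varepsilon$ be a smooth positive function on $Q_0$. Replace $K^{(1)}$ by $\varepsilon K^{(1)}$, which multiplies $y'_0$ and (27) by $\varepsilon$. In (30), replace $N$ and $Y$ by

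$$N(u,q,\varepsilon x_0),\qquad \varepsilon^{-1}\big[\,Y(u,q,\varepsilon x_0)-N^a(u,q,\varepsilon x_0)\,(X_a\varepsilon)\,x_0\big]. \tag{32}$$

This conjugates the flow (15) of the second stage by $x_0\mapsto\varepsilon(q)x_0$. The conclusions of (iv) are unchanged.

Because $N=O(|x_0|)$ and $Y=O(|x_0|^2)$, every coefficient of the new gauge fermion is a finite sum of terms $\varepsilon f$ and $(X_a\varepsilon)f$. Here $f(u,q,x_0,\varepsilon)$ is smooth for $q\in Q_0$ and all real $\varepsilon$, including $\varepsilon=0$.

Cover $Q_0$ by a locally finite sequence of compact subsets $\Gamma_l$, and measure derivatives with a fixed metric on $Q$. On $\Gamma_l\times\{|x_0|\le l\}$, the derivatives of these terms up to order $l$ are below $1/l$ as soon as $\varepsilon$ is small enough in $C^{l+1}(\Gamma_l)$.

All these conditions can be met at once. Take for $\varepsilon$ a positive combination of a locally finite partition of unity with compact supports. Each support meets only finitely many $\Gamma_l$, so its coefficient can be chosen small enough. Every derivative of $K$ then tends to zero at the boundary of $Q_0$, locally uniformly in $x_0$. Hence $K$ extends smoothly by zero. The flow exists everywhere, being stationary over the complement of $Q_0$.

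(vi) *The sign.* On $\bigcup_qS_q=\mathfrak a$, the matrices $T_0,T_2,T_4,\dots$ are invertible. By (7), $\sigma$ never vanishes there, so it is constant over each component of $Q_0$.

Over a component where $\sigma=-1$, conjugate $K$ by the reflection of one coordinate of $x_0$ and of its partner in $\mathsf dx_0$. This reflection commutes with $\mathsf d$. At corresponding points it reverses $\det T_1$ and leaves the $T_j$ with $j\ge2$ unchanged. It also preserves the estimates of (v). We thus obtain $\sigma=+1$ everywhere.

By Theorem 1, the integrals defining $W_K$ and $P$ now differ only by a change of variables and a null set. Finally, $\langle gh|A\,\mathcal E_1|gh\rangle=A_0W_K=A_0P$, which is (21) by (11). ∎

**Proof of Theorem 4:** Write the evolution operator as $e^{-iHt}\mathcal I(t)$. Since $H$ commutes with $\Omega$,

$$\frac{d\mathcal I}{dt}=\tau^{-1}\,[D,K_{1-t/\tau}]\ \mathcal I .$$

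The substitution $u=1-t/\tau$ identifies the time-ordered exponential $\mathcal I(\tau)$ with $\mathcal E_1$. The claim is then (21) with $A=e^{-iH\tau}$. ∎

To summarize, the whole tower of ghosts of ghosts and non minimal variables contributes the invariant measure on the finite gauge transformations, multiplied by a sign for each trajectory. For the abelian constraints of [4], $K^{st}$ is proper with $n=\pm1$, and their theorem is recovered. When $\mathcal G_q$ has real cohomology in positive degree, every proper gauge gives zero. The gauge of Theorem 3 avoids this because infinite values of the multipliers are sent to the cut locus, which has measure zero. We have not treated constraints outside the class (2) and its unitary transforms. In particular, the constraints of full general relativity, and reducibility identities that hold only on the constraint surface, remain open.

**FOOTNOTES**

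¹ Theorems 3 and 4 extend to any charge $R\Omega R^{-1}$, where $\Omega$ is as in (12) and $R$ is a unitary redefinition of the constraints of the kind used in [4]. The operator $R$ may depend on the momenta. If $\langle gh|R=R_0\langle gh|$, the gauge fermion $RKR^{-1}$ gives the kernel $R_0PR_0^\dagger$. This is the new projected kernel, since the physical states become $R_0\psi_\alpha$ with the same physical scalar products [4].

² We set $\hbar=1$, use left derivatives and graded commutators, and absorb factors of $i$ in the ghosts and in $K$. If the $B_a$ are unbounded, wave functions take values in a common invariant domain on which (6) holds, such as the smooth vectors in case (a).
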